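\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
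\newcommand{\frF}{\mathfrak{F}}
\newcommand{\Hinfty}{\mathcal{H}^\infty}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A stochastic fluid-rigid body system via Kirchhoff potentials]{A Short Proof of Strong Well-posedness for a Stochastic Fluid-Rigid Body System via Kirchhoff Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brandt and Roy on local strong well-posedness for a rigid ball in a stochastically forced Navier-Stokes fluid in $\R^3$.
One integration by parts against the Kirchhoff potentials shows that the fluid-structure coupling is of lower order.
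The theorem then follows from the linear estimate for the Stokes operator and Banach's fixed point theorem, for the full range of exponents, weights and initial data.
The same identity gives the bounded $\Hinfty$-calculus of the fluid-structure operator for all $q\in(1,\infty)$.
The original statement needs one correction: the noise has to satisfy the no-slip condition.
We show that the statement fails for every small non-zero transport noise, and that it holds for such noise with one derivative less.
\end{abstract}

\maketitle

\section{Introduction}

We consider a rigid ball of mass $m$ and inertia tensor $J_0$ that moves in a viscous incompressible fluid filling the rest of $\R^3$.
In a frame translating with its center, the ball occupies $\cS=\{|x|<\varrho\}$ and the fluid occupies $\cF=\R^3\setminus\overline{\cS}$.
Let $v$ and $\pi$ be the velocity and pressure of the fluid, $\ell$ and $\omega$ the linear and angular velocity of the ball, and $n$ the unit normal pointing into $\cS$.
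Put $\D(v)=\frac12(\nabla v+\nabla v^\top)$ and $\mathrm T(v,\pi)=2\D(v)-\pi\Id$.
For independent standard Brownian motions $(W^j)_{j\ge1}$, the system reads
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\rd v+(\nabla\pi-\Delta v)\rd t&=-((v-\ell)\cdot\nabla)v\rd t+\sum_j\bigl[(b_j\cdot\nabla)v+f_v^j\bigr]\rd W^j &&\text{in }\cF,\\
\mdiv v&=0&&\text{in }\cF,\\
m\rd\ell+\int_{\del\cS}\mathrm T(v,\pi)n\,\rd t&=m\sum_j f_\ell^j\rd W^j,\\
J_0\rd\omega+\int_{\del\cS}x\times\mathrm T(v,\pi)n\,\rd t&=J_0\sum_j f_\omega^j\rd W^j,\\
v&=\ell+\omega\times x&&\text{on }\del\cS,
\end{aligned}
\right.
\end{equation}
with prescribed initial values of $v$, $\ell$ and $\omega$.

The deterministic problem has been studied through the so-called \emph{fluid-structure operator}.
For analyticity of its semigroup we refer to \cite{TT,EMT}, and for maximal $L^p$-regularity to \cite{GGH,MT}.
The stochastic problem was introduced by Brandt and Roy \cite{BR}, whose main result \cite[Theorems~3.3 and~3.4]{BR} asserts local strong well-posedness.
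Their key step is a bounded $\Hinfty$-calculus for the fluid-structure operator in $L^q$, $q>3/2$.
It rests on a lifting by the Stokes resolvent problem, on the weighted theory of the exterior Neumann problem with data of negative order, and on results for block operator matrices.
They conclude with a perturbation theorem for stochastic maximal regularity and the nonlinear theory of Agresti and Veraar \cite{AV22,AV25}.
A related strategy is applied to an elastic structure in \cite{BHR}.
We know of no other proof for \eqref{eq:system}.

Our proof needs none of these tools.
We keep from \cite{BR} the idea of subtracting a lifting of the body velocity and treating what remains as a perturbation.
However, we never estimate the pressure.
Testing with the potential flows generated by the rigid motions removes it, and one integration by parts turns the force on the body into a boundary integral of $\nabla v$.
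Hence the linear part of \eqref{eq:system} is the Stokes operator plus a term of lower order, see Lemma~\ref{lem:splitting}.
This term and the convection are then handled together by one contraction argument.
The only substantial results we quote are classical facts on the Stokes operator outside a \emph{fixed} obstacle and the \emph{linear} estimate of van Neerven, Veraar and Weis \cite{NVW}.
Both are also used in \cite{BR}.

The individual devices are not new.
The potentials and the added mass go back to Kirchhoff, and their use for pressure-free force formulae in viscous flow is known from Quartapelle and Napolitano \cite{QN} and Howe \cite{Howe}.
The projection in Lemma~\ref{lem:projection} is the usual one in this subject, see \cite{TT,EMT}.
Truncation by a running norm is a standard method for SPDEs, see \cite{dBD,AV22}.

One part of the statement in \cite{BR} is false, and we correct it.
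Stochastic maximal regularity requires the noise coefficient to satisfy the no-slip condition.
For the transport term, the proof of \cite[Lemma~5.1]{BR} estimates the $W^{1,q}$-norm but does not check this condition.
We prove the theorem for additive noise together with any small linear multiplicative noise that satisfies the condition (Theorem~\ref{thm:main}).
We then show that no valid case is lost: among small $b=(b_j)$, the assertion of \cite{BR} holds only for $b=0$ (Theorem~\ref{thm:nonex}).
Obstructions of this kind were found by Flandoli \cite{Fl} and Krylov \cite{Kr} for scalar equations, and recently by Goodair \cite{Go} for the 2D Navier-Stokes equations.
Finally, we recover well-posedness for small transport noise in a weaker class (Theorem~\ref{thm:weak}).

Section~\ref{sec:prelim} collects the quoted results, and Section~\ref{sec:main} states ours.
The proof of Theorem~\ref{thm:main} consists of the two lemmas in Section~\ref{sec:operator} and of Section~\ref{sec:proof}.
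The $\Hinfty$-calculus of the fluid-structure operator is obtained as a by-product in Section~\ref{sec:operator}.
It is used only in Section~\ref{sec:transport}, which deals with transport noise.
Section~\ref{sec:remarks} contains some final remarks.

\section{The Stokes operator and stochastic maximal regularity}\label{sec:prelim}

\subsection{The Stokes operator}
We write $q'$ for the conjugate exponent of $q$, and we complexify spaces in spectral statements.

\begin{lem}\label{lem:Stokes}
Let $\cF\subset\R^3$ be an exterior domain of class $C^3$, and let $q\in(1,\infty)$.
\begin{enumerate}[(a)]
\item The space $L^q(\cF)^3$ is the direct sum of $L^q_\sigma=\{u:\mdiv u=0,\ u\cdot n=0\text{ on }\del\cF\}$ and the space $G^q$ of gradients in $L^q(\cF)^3$, and $L^q_\sigma$ annihilates $G^{q'}$.
The projection $\cP$ onto $L^q_\sigma$ is consistent in $q$ and bounded on $L^q(\cF)^3$ and on $W^{1,q}(\cF)^3$.
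\item The Stokes operator $A_S=-\cP\Delta$ with domain $W^{2,q}(\cF)^3\cap W_0^{1,q}(\cF)^3\cap L^q_\sigma$ has a bounded $\Hinfty$-calculus of angle $0$ on $L^q_\sigma$.
Its resolvents are consistent in $q$.
\item If $\del\cF$ is smooth, $\theta\in[\frac12,1)$ and $p\in(1,\infty)$, then $[L^q_\sigma,D(A_S)]_\theta$ and $(L^q_\sigma,D(A_S))_{\theta,p}$ consist of the solenoidal fields with zero trace in $H^{2\theta,q}(\cF)^3$ and $B^{2\theta}_{qp}(\cF)^3$, respectively.
\end{enumerate}
\end{lem}

For (a), see \cite{SS}; the bound on $W^{1,q}$ is elliptic regularity for the Neumann problem.
For (b), see \cite[Theorem~3]{NS} and \cite{FS}, and for (c), see \cite[Section~3]{Am}.

\subsection{Stochastic maximal regularity}
We work on a probability space $(\Omega,\bP)$ with a complete filtration $(\frF_t)_{t\ge0}$, and regard $W=(W^j)$ as a cylindrical Brownian motion in $\ell^2$.
By $\gamma(\ell^2,E)$ we denote the $\gamma$-radonifying operators, and we recall that $\gamma(\ell^2,W^{k,q})=W^{k,q}(\ell^2)$ for $k=0,1$.
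We call $(p,q,\kappa)$ \emph{admissible} if
\[
p\in(2,\infty),\quad q\in[2,\infty),\quad\kappa\in[0,\tfrac p2-1),\qquad\text{or}\qquad p=q=2,\quad\kappa=0 .
\]

\begin{asu}\label{asu}
The triple $(p,q,\kappa)$ is admissible, and $E_0$ is isomorphic to a closed subspace of an $L^q$-space over a $\sigma$-finite measure space.
The operator $A$ on $E_0$, with domain $E_1$, is invertible and has a bounded $\Hinfty$-calculus of angle less than $\pi/2$.
\end{asu}

Set $E_\theta=[E_0,E_1]_\theta$, $E_\tr=(E_0,E_1)_{1-\frac{1+\kappa}p,p}$, $\rd\mu=t^\kappa\rd t$ and
\[
\nn{u}_t^p=\sup_{s\le t}\|u(s)\|_{E_\tr}^p+\int_0^t\|u\|_{E_1}^p\rd\mu .
\]
Let $\tau$ be a finite stopping time.
A \emph{strong solution on $[0,\tau]$} of a stochastic evolution equation is a progressively measurable process with paths in $C([0,\tau];E_\tr)\cap L^p(0,\tau,\mu;E_1)$ that satisfies the time-integrated equation in $E_0$.
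A \emph{local solution} $(u,\sigma)$ is a strong solution on each $[0,\tau_k]$ for some \emph{localizing sequence} $\tau_k\uparrow\sigma$.
It is \emph{maximal} if every local solution with the same initial value is a restriction of it.
In particular, maximality includes uniqueness.

The following linear result is due to \cite{NVW}.
For the weights and the initial values, see \cite[Section~7]{AV20} and \cite[Section~3]{AV25}.

\begin{prop}\label{prop:SMR}
Let Assumption~\ref{asu} hold, and let $T<\infty$.
Let $u_0\in L^p(\Omega;E_\tr)$ be $\frF_0$-measurable, and let $h$ and $g$ be progressively measurable and $p$-integrable for $\bP\otimes\mu$ on $\Omega\times(0,T)$, with values in $E_0$ and $\gamma(\ell^2,E_{1/2})$.
Then $\rd u+Au\rd t=h\rd t+g\rd W$, $u(0)=u_0$, has a strong solution on $[0,T]$, and
\begin{equation}\label{eq:SMR}
\E\nn{u}_T^p\le C_*\,\E\Bigl(\|u_0\|_{E_\tr}^p+\int_0^T\bigl(\|h\|_{E_0}^p+\|g\|_{\gamma(\ell^2,E_{1/2})}^p\bigr)\rd\mu\Bigr)
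\end{equation}
with $C_*$ independent of $T$ and the data.
If $p>2$, then a.s.
\begin{equation}\label{eq:reg}
u\in H^{\theta,p}(0,T,\mu;E_{1-\theta})\cap C\bigl((0,T];(E_0,E_1)_{1-\frac1p,p}\bigr)\quad\text{for all }\theta\in[0,\tfrac12).
\end{equation}
\end{prop}

Two strong solutions differ by a pathwise solution of $z'+Az=0$, $z(0)=0$, so they coincide.
Cutting off $h$ and $g$ at a bounded stopping time $\tau$ therefore shows that every strong solution on $[0,\tau]$ satisfies \eqref{eq:SMR} with $\tau$ in place of $T$.

\section{Main results}\label{sec:main}

Write $\xi=(\ell,\omega)$, $r_\xi(x)=\ell+\omega\times x$ and $w=(v,\xi)$.
Let $Z=L^q(\cF)^3\times\R^6$ and
\begin{align*}
X_0&=\{w\in Z:\mdiv v=0,\ v\cdot n=r_\xi\cdot n\text{ on }\del\cS\},\\
X_1&=\{w\in W^{2,q}(\cF)^3\times\R^6:\mdiv v=0,\ v=r_\xi\text{ on }\del\cS\}.
\end{align*}
We define $X_\theta$, $X_\tr$ and $\nn{\cdot}_t$ as in Section~\ref{sec:prelim}.
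As shown in Section~\ref{sec:operator}, one obtains $X_\theta$ for $\theta\ge\frac12$, and $X_\tr$, by replacing $W^{2,q}$ in the definition of $X_1$ with $H^{2\theta,q}$ and $B_{qp}^{2-2(1+\kappa)/p}$, respectively.
Admissibility gives $X_\tr\hookrightarrow X_{1/2}$, with equality if $p=q=2$.

Let $\bM=\operatorname{diag}(m\Id,J_0)$.
For a vector field $s$ on $\del\cS$, define $\Gamma s\in\R^6$ by $\bM\Gamma s\cdot\eta=\int_{\del\cS}s\cdot r_\eta$ for all $\eta\in\R^6$.
The viscous terms and the pressure terms in \eqref{eq:system} are
\[
\cV w=\bigl(\Delta v,-\Gamma(2\D(v)n)\bigr)\quad\text{and}\quad\cG\pi=\bigl(\nabla\pi,-\Gamma(\pi n)\bigr),\qquad\nabla\pi\in G^q .
\]
Lemma~\ref{lem:projection} provides a bounded projection $\cQ$ of $Z$ onto $X_0$ whose kernel is the range of $\cG$.
Set
\[
\cA=-\cQ\cV\colon X_1\to X_0,\qquad N(w,\tilde w)=-\cQ\bigl(((v-\ell)\cdot\nabla)\tilde v,0\bigr),\qquad B_b^jw=\cQ\bigl((b_j\cdot\nabla)v,0\bigr).
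\]
Here $\cA$ is the fluid-structure operator.
As usual, \eqref{eq:system} is understood after integration in time, and the integrated pressure may have a martingale part.
Thus \eqref{eq:system} is equivalent to the case $B=B_b=(B_b^j)_j$ of
\begin{equation}\label{eq:SPDE}
\rd w+\cA w\rd t=N(w,w)\rd t+(Bw+f)\rd W,\qquad w(0)=w_0 .
\end{equation}
Throughout, $f=(f_v^j,f_\ell^j,f_\omega^j)_j$ is progressively measurable and belongs to $L^p(\Omega;L^p(0,T,\mu;\gamma(\ell^2,X_{1/2})))$ for every $T<\infty$.

\begin{thm}\label{thm:main}
Let $(p,q,\kappa)$ be admissible.
There is $\eps>0$ such that the following holds whenever $B\in\cL(X_1,\gamma(\ell^2,X_{1/2}))$ has norm at most $\eps$.
For every strongly $\frF_0$-measurable $w_0\colon\Omega\to X_\tr$, problem \eqref{eq:SPDE} has a maximal solution $(w,\sigma)$, and $\sigma>0$ a.s.
Moreover, writing $(\tilde w,\tilde\sigma)$ for the maximal solution with a second such datum $\tilde w_0$, we have:
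\begin{enumerate}[(a)]
\item If $p>2$, then for every localizing sequence $(\tau_k)$ and all $\theta\in[0,\frac12)$, a.s.
\begin{align*}
w&\in H^{\theta,p}(0,\tau_k,\mu;X_{1-\theta})\cap C([0,\tau_k];X_\tr),\\
w&\in H^{\theta,p}_{\mathrm{loc}}((0,\sigma);X_{1-\theta})\cap C\bigl((0,\sigma);(X_0,X_1)_{1-\frac1p,p}\bigr).
\end{align*}
\item A.s.\ on $\{w_0=\tilde w_0\}$, it holds that $\sigma=\tilde\sigma$ and $w=\tilde w$.
\item If $w_0\in L^p(\Omega;X_\tr)$, there are $C_0>0$ and stopping times $\sigma_0,\sigma_1\in(0,\sigma]$ with the following property.
For every $\tilde w_0\in L^p(\Omega;X_\tr)$, there is a stopping time $\tau_0\in(0,\tilde\sigma]$ such that, for all $t\ge0$ and $\delta>0$,
\begin{align*}
\bP\bigl(\nn{w-\tilde w}_t\ge\delta,\ \sigma_0\wedge\tau_0>t\bigr)&\le C_0\delta^{-p}\,\E\|w_0-\tilde w_0\|_{X_\tr}^p,\\
\bP(\sigma_0\wedge\tau_0\le t)&\le C_0\,\E\|w_0-\tilde w_0\|_{X_\tr}^p+\bP(\sigma_1\le t).
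\end{align*}
\item $\bP\bigl(\sigma<\infty,\ \sup_{t<\sigma}\|w(t)\|_{X_\tr}<\infty\bigr)=0$.
\end{enumerate}
\end{thm}

These are the conclusions of \cite[Theorems~3.3 and~3.4]{BR}, and (d) contains the blow-up criteria \cite[Theorems~3.6(b) and~3.7]{BR}.
The hypothesis on $B$ is the property of $B_b$ on which the proof in \cite{BR} relies.
The next result shows that smallness of $b$ cannot replace it.

\begin{thm}\label{thm:nonex}
Let $(p,q,\kappa)$ be admissible, $B=B_b$ and $f=0$.
There is $\eps>0$ such that, whenever $0<\|b\|_{W^{1,\infty}(\cF;\ell^2)}\le\eps$, there is a deterministic $w_0\in X_1$ for which \eqref{eq:SPDE} has no strong solution on any $[0,\tau]$ with $\bP(\tau>0)>0$.
\end{thm}

Transport noise can be treated at the price of one derivative.
We indicate the integrability exponent by a superscript when it is not $q$, and equip $Z\times Z^{q'}$ with the pairing
\[
\langle(v,\xi),(\varphi,\eta)\rangle=\int_\cF v\cdot\varphi+\bM\xi\cdot\eta .
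\]
The projection $\cQ$ is symmetric for this pairing, and $(v-\ell)\cdot n=0$ on the sphere.
For $w,\tilde w\in X_1$ and $(\varphi,\eta)\in X_{1/2}^{q'}$, integration by parts thus gives
\begin{align}
\langle\cA w,(\varphi,\eta)\rangle&=2\int_\cF\D(v):\D(\varphi),\label{eq:Green}\\
\langle N(w,\tilde w),(\varphi,\eta)\rangle&=\int_\cF\tilde v\cdot((v-\ell)\cdot\nabla)\varphi .\label{eq:weakN}
\end{align}
These formulae give \eqref{eq:SPDE} a meaning in the dual space $X_{-1/2}=(X_{1/2}^{q'})^*$.

\begin{thm}\label{thm:weak}
Let $(p,q,\kappa)$ be admissible with $p>2$ and $s:=1-\frac{2(1+\kappa)}p>\frac3q-1$.
If $\|b\|_{L^\infty(\cF;\ell^2)}$ is sufficiently small, then the conclusions of Theorem~\ref{thm:main} hold for $B=B_b$, with the couple $(X_{-1/2},X_{1/2})$ in place of $(X_0,X_1)$.
The space of initial data is then $(X_0,X_1)_{s/2,p}$, which contains $X_{1/2}$.
\end{thm}

\begin{rem}
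We have normalized $f_\ell$ and $f_\omega$ so that $f$ is the additive noise coefficient of $w$, which is its role in \cite[(5.3)]{BR}.
That paper uses the equivalent coordinates $(\cP v,\xi)$ on $X_0$.
In \cite[(5.4)]{BR}, the convection and transport terms are projected by $h\mapsto(\cP h,0)$ instead of $h\mapsto\cQ(h,0)$.
The proofs of Theorems~\ref{thm:main} and~\ref{thm:nonex} apply to that choice without change.
\end{rem}

\section{Splitting and bounded $\Hinfty$-calculus of the fluid-structure operator}\label{sec:operator}

In this section, $q\in(1,\infty)$, and $\cS$ may be any bounded $C^3$-domain with connected exterior.
Fix $\chi\in C_c^\infty(\R^3)$ with $\chi=1$ near $\overline\cS$, and set
\[
e_\xi=\tfrac12\curl\bigl(\chi\,(\ell\times x-|x|^2\omega)\bigr),\qquad k_\xi=(\Id-\cP)e_\xi .
\]
The field $e_\xi$ is smooth, solenoidal, compactly supported and equal to $r_\xi$ near $\overline\cS$.
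The field $k_\xi$ is the gradient of the Kirchhoff potential.
It lies in $W^{1,r}(\cF)^3$ for all $r\in(1,\infty)$ by Lemma~\ref{lem:Stokes}(a).
For the ball, $k_\xi=-\frac{\varrho^3}2\nabla(\ell\cdot x/|x|^3)$.
Note that
\begin{equation}\label{eq:X0}
(v,\xi)\in X_0\iff v-e_\xi\in L^q_\sigma\iff v=\cP v+k_\xi .
\end{equation}
The matrix $\bK$ given by $\bK\xi\cdot\eta=\bM\xi\cdot\eta+\int_\cF k_\xi\cdot k_\eta$ is symmetric and positive definite.
For $z=(h,\zeta)\in Z$, we define $\Xi z\in\R^6$ and $\cQ z$ by
\[
\bK\,\Xi z\cdot\eta=\langle z,(k_\eta,\eta)\rangle\quad\text{for all }\eta\in\R^6,\qquad\cQ z=(\cP h+k_{\Xi z},\Xi z).
\]

\begin{lem}\label{lem:projection}
The map $\cQ$ is a bounded projection of $Z$ onto $X_0$.
It is symmetric for $\langle\cdot,\cdot\rangle$, and its kernel is the range of $\cG$.
\end{lem}

\begin{proof}
Since $L^q_\sigma$ annihilates $k_\eta$, we have $\Xi(u+k_\xi,\xi)=\xi$ for $u\in L^q_\sigma$.
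By \eqref{eq:X0}, $\cQ$ is therefore a bounded projection onto $X_0$.
Symmetry follows from $\langle\cQ z,z'\rangle=\int_\cF\cP h\cdot\cP h'+\bK\,\Xi z\cdot\Xi z'$.
Next, $\cQ z=0$ if and only if $h=\nabla\pi\in G^q$ and $\Xi z=0$.
For $h=\nabla\pi$, we use $e_\eta-k_\eta\in L^{q'}_\sigma$ to get
\[
\bK\,\Xi z\cdot\eta=\int_\cF\nabla\pi\cdot e_\eta+\bM\zeta\cdot\eta=\bM\bigl(\Gamma(\pi n)+\zeta\bigr)\cdot\eta .
\]
This vanishes for all $\eta$ exactly when $z=\cG\pi$.
\end{proof}

The map $\cJ(u,\xi)=(u+e_\xi,\xi)$ is an isomorphism of $L^q_\sigma\times\R^6$ onto $X_0$, and of $D(A_S)\times\R^6$ onto $X_1$.
With Lemma~\ref{lem:Stokes}(c), this yields the description of $X_\theta$ and $X_\tr$ in Section~\ref{sec:main}.
Define
\[
\cA_0=\cJ(A_S\oplus0)\cJ^{-1},\qquad\text{that is,}\qquad\cA_0w=\bigl(-\cP\Delta(v-e_\xi),0\bigr)\quad\text{for }w\in X_1 .
\]
By Lemma~\ref{lem:Stokes}(b), for each $\lambda>0$ the operator $\lambda+\cA_0$ is invertible and has a bounded $\Hinfty$-calculus of angle $0$.
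The next lemma contains all that we need to know about the coupling.

\begin{lem}\label{lem:splitting}
We have $\cA=\cA_0-\cC$, where $\cC w=(\cP\Delta e_\xi+k_{\Lambda v},\Lambda v)$ and
\begin{equation}\label{eq:Lambda}
\bK\Lambda v\cdot\eta=-\int_{\del\cS}\bigl[(n\times\curl v)\cdot k_\eta+2\D(v)n\cdot r_\eta\bigr],\qquad\eta\in\R^6 .
\end{equation}
In particular, $\cC$ has finite rank, and $\cC\in\cL(X_\beta,X_0)$ for $\frac12+\frac1{2q}<\beta<1$.
\end{lem}

\begin{proof}
Let $w\in X_1$.
Since $\Delta v=-\curl\curl v$ and $\curl k_\eta=0$, we have $\Delta v\cdot k_\eta=-\mdiv(\curl v\times k_\eta)$.
The field $\curl v\times k_\eta$ lies in $W^{1,1}(\cF)^3$, so the divergence theorem gives $\Xi\cV w=\Lambda v$.
Hence $\cA w=-(\cP\Delta v+k_{\Lambda v},\Lambda v)=\cA_0w-\cC w$.
By interpolation, $X_\beta\hookrightarrow H^{2\beta,q}(\cF)^3\times\R^6$.
For $2\beta>1+\frac1q$, the trace theorem thus bounds \eqref{eq:Lambda} by $C\|w\|_{X_\beta}|\eta|$.
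\end{proof}

The following consequence extends \cite[Theorem~4.9]{BR} to all $q$ and all positive shifts.
It is not needed for Theorem~\ref{thm:main}.
The second half of its proof is the standard argument for lower order perturbations, see \cite[Section~3.3]{PS}.

\begin{thm}\label{thm:calculus}
For all $q\in(1,\infty)$ and $\lambda>0$, the operator $\lambda+\cA$ is invertible and has a bounded $\Hinfty$-calculus of angle $0$ on $X_0$.
\end{thm}

\begin{proof}
Let $z\in\C\setminus(-\infty,0]$.
As $\cC$ has finite rank, $z+\cA\colon X_1\to X_0$ is Fredholm of index $0$.
If $(z+\cA)w=0$, then $w=(z+\cA_0)^{-1}\cC w$.
Since $\cC w\in X_0^2$, consistency of the Stokes resolvents gives $w\in X_1^2$.
Formula \eqref{eq:Green}, which holds for any shape, yields $z\langle w,\overline w\rangle+2\|\D(v)\|_{L^2}^2=0$, so $w=0$.
Thus $z+\cA$ is invertible.

Fix $\phi<\pi$ and $\beta$ as in Lemma~\ref{lem:splitting}, and let $z$ range over the closed sector $|\arg(z-\lambda)|\le\phi$.
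Interpolation gives $\|\cC(z+\cA_0)^{-1}\|\le C|z|^{\beta-1}$.
The inverse of $\Id-\cC(z+\cA_0)^{-1}$ is continuous in $z$ and tends to $\Id$ at infinity, so it is bounded.
Therefore
\[
\|(z+\cA)^{-1}-(z+\cA_0)^{-1}\|\le C|z|^{\beta-2}.
\]
This shows that $\lambda+\cA$ is sectorial of angle $0$.
The bound is integrable along the boundary of the sector.
Hence the Cauchy integrals defining $\psi(\lambda+\cA)$ and $\psi(\lambda+\cA_0)$ differ by at most $C\|\psi\|_\infty$ in norm.
\end{proof}

\section{Proof of the local strong well-posedness}\label{sec:proof}

We formulate the contraction argument abstractly, since it will be used twice.

\begin{prop}\label{prop:fixed}
Let Assumption~\ref{asu} hold, and let $\beta\in(0,1)$.
Let $\Psi(u)=Lu+N(u,u)$, where $L\in\cL(E_\beta,E_0)$ and $N\colon E_\tr\times E_\beta\to E_0$ is bounded and bilinear.
Let $B\in\cL(E_1,\gamma(\ell^2,E_{1/2}))$ satisfy $C_*(2\|B\|)^p\le\frac14$, and let $f$ satisfy the assumptions on $g$ in Proposition~\ref{prop:SMR} for every $T$.
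Then the conclusions of Theorem~\ref{thm:main}, with $E$ in place of $X$, hold for
\begin{equation}\label{eq:abstract}
\rd u+Au\rd t=\Psi(u)\rd t+(Bu+f)\rd W,\qquad u(0)=u_0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: A pathwise estimate.}
For two paths $u$, $u'$ on $[0,t]$, put $z=u-u'$ and $K=1+\nn u_t+\nn{u'}_t$.
We have $\Psi(u)-\Psi(u')=Lz+N(u,z)+N(z,u')$ and $\|x\|_{E_\beta}\le C\|x\|_{E_1}^\beta\|x\|_{E_\tr}^{1-\beta}$.
At a time $s\le t$, this gives
\[
\|\Psi(u)-\Psi(u')\|_{E_0}\le C\bigl(K\|z\|_{E_1}+\nn z_t\|u'\|_{E_1}\bigr)^\beta\bigl(K\nn z_s\bigr)^{1-\beta}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:Lip}
\int_0^t\|\Psi(u)-\Psi(u')\|_{E_0}^p\rd\mu\le C_1K^p\,\nn z_t^{\beta p}\Bigl(\int_0^t\nn z_s^p\rd\mu(s)\Bigr)^{1-\beta}.
\end{equation}
For $K$ and $t$ in a bounded range and any $\delta>0$, Young's inequality bounds the right-hand side by
\begin{equation}\label{eq:Young}
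\delta\nn z_t^p+C_\delta\int_0^t\nn z_s^p\rd s .
\end{equation}

\emph{Step 2: Uniqueness.}
Let $u$, $u'$ be strong solutions on $[0,\tau]$, possibly with different initial values.
Put $z=\mathbf 1_{\{u(0)=u'(0)\}}(u-u')$ and $\nu=\tau\wedge R\wedge\inf\{t:\nn u_t+\nn{u'}_t\ge R\}$.
The function $D(t)=\E\nn z_{t\wedge\nu}^p$ is bounded.
By \eqref{eq:SMR} and \eqref{eq:Young} with $C_*\delta=\frac14$, it satisfies $D(t)\le\frac12D(t)+C\int_0^tD(s)\rd s$.
Gronwall's lemma gives $D=0$.
Letting $R\to\infty$, we obtain $u=u'$ on $[0,\tau]$, a.s.\ on $\{u(0)=u'(0)\}$.

\emph{Step 3: The truncated problem.}
Fix $R\in\mathbb N$.
Let $\vartheta$ be $1$ on $[0,R]$, $0$ on $[2R,\infty)$ and affine in between, and set $\hat u(t)=\vartheta(\nn u_t)u(t)$.
Then
\begin{equation}\label{eq:cutoff}
\nn{\hat u}_t\le2R\qquad\text{and}\qquad\nn{\hat u-\hat u'}_t\le3\nn{u-u'}_t .
\end{equation}
The first bound holds because $\hat u$ vanishes once $\nn u_s\ge2R$.
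For the second, assume by symmetry that $u'$ reaches this level no earlier than $u$, and write
\[
\hat u(s)-\hat u'(s)=\vartheta(\nn u_s)\bigl(u(s)-u'(s)\bigr)+\bigl[\vartheta(\nn u_s)-\vartheta(\nn{u'}_s)\bigr]u'(s).
\]
The square bracket is bounded by $\nn{u-u'}_t/R$ and vanishes once $\nn{u'}_s\ge2R$.
This proves \eqref{eq:cutoff}.

Consider the Banach space of progressively measurable $u\in L^p(\Omega;C([0,R];E_\tr)\cap L^p(0,R,\mu;E_1))$.
Let $\Phi u$ be the solution from Proposition~\ref{prop:SMR} with $h=\Psi(\hat u)$, $g=Bu+f$ and initial value $\min\{1,R/\|u_0\|_{E_\tr}\}u_0$.
By \eqref{eq:SMR}, Step~1 and \eqref{eq:cutoff}, $\Phi$ maps this space into itself, and
\[
\E\nn{\Phi u-\Phi u'}_t^p\le\tfrac12\,\E\nn{u-u'}_t^p+C_R\int_0^t\E\nn{u-u'}_s^p\rd s,\qquad t\le R .
\]
So $\Phi$ is a contraction for the equivalent norm $\sup_{t\le R}(e^{-4C_Rt}\,\E\nn u_t^p)^{1/p}$.
Let $u^R$ be its fixed point.

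\emph{Step 4: The maximal solution, and parts (a) and (b).}
Let $\sigma^R=R\wedge\inf\{t:\nn{u^R}_t\ge R\}$.
We have $\sigma^R>0$ exactly on $\{\|u_0\|_{E_\tr}<R\}$, and on this event $u^R$ solves \eqref{eq:abstract} up to $\sigma^R$.
By Step~2, $u^R$ and $u^{R+1}$ agree there up to $\sigma^R\wedge\sigma^{R+1}$, which forces $\sigma^R<\sigma^{R+1}$.
Hence the $u^R$ combine to a local solution $(u,\sigma)$ with $\sigma=\sup_R\sigma^R>0$.
If $\sigma<\infty$, then $\nn u_{\sigma^R}=R$ for large $R$, so
\begin{equation}\label{eq:blowup}
\lim_{t\uparrow\sigma}\nn u_t=\infty\quad\text{a.s.\ on }\{\sigma<\infty\}.
\end{equation}
Any strong solution of \eqref{eq:abstract} on $[0,\tau]$ has finite norm and agrees with $u$ up to $\tau\wedge\sigma^R$.
By \eqref{eq:blowup}, a.s.\ $\tau<\sigma^R$ for some $R$.
This proves maximality.
It also proves (a), since each $u^R$ satisfies \eqref{eq:reg}.
Part (b) follows from Step~2 and \eqref{eq:blowup}.

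\emph{Step 5: Part (c).}
The function $a(t)=t^{(1-\beta)/p}(1+\nn u_t)$ increases continuously and strictly from $0$ to $\infty$ on $[0,\sigma)$.
Define $\tilde a$ in the same way from the second solution $\tilde u$.
Fix $r\in(0,\frac12]$ with $C_*C_1(4r)^p\le\frac14$, and define stopping times in $(0,1]$ by
\[
a(\sigma_1)=r,\qquad a(\sigma_0)=2r,\qquad\tilde a(\tau_0)=2r .
\]
Let $\nu=\sigma_0\wedge\tau_0$ and $z=u-\tilde u$.
For $t\le\nu$, the right-hand side of \eqref{eq:Lip} is at most $C_1(4r)^p\nn z_t^p$.
We apply \eqref{eq:SMR} up to $\nu\wedge\sigma^R\wedge\tilde\sigma^R$, where all terms are finite, absorb, and let $R\to\infty$.
The result is
\[
\E\nn z_\nu^p\le2C_*\,\E\|z(0)\|_{E_\tr}^p .
\]
Chebyshev's inequality gives the first estimate in (c).
If $\nu\le t<\sigma_1$, then $\nu=\tau_0$, so $\nn z_\nu\ge\tilde a(\nu)-a(\nu)\ge r$.
Chebyshev's inequality now gives the second estimate, with $C_0=2C_*r^{-p}$.

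\emph{Step 6: Part (d).}
Fix $M\in\mathbb N$, and let $\nu=\sigma^R\wedge M\wedge\inf\{t:\|u(t)\|_{E_\tr}\ge M\}$.
Before time $\nu$,
\[
\|\Psi(u)\|_{E_0}^p+\|Bu+f\|_{\gamma(\ell^2,E_{1/2})}^p\le\frac1{2C_*}\|u\|_{E_1}^p+C_M+2^p\|f\|_{\gamma(\ell^2,E_{1/2})}^p,
\]
because $\|\Psi(u)\|_{E_0}\le C_M\|u\|_{E_1}^\beta$.
Thus \eqref{eq:SMR} bounds $\E\bigl(\mathbf 1_{\{\|u_0\|_{E_\tr}<M\}}\nn u_\nu^p\bigr)$ independently of $R$.
On the event $\{\sigma<M,\ \sup_{t<\sigma}\|u(t)\|_{E_\tr}<M\}$ we have $\nu=\sigma^R$.
By \eqref{eq:blowup}, this event is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $X_0$ is closed in the $L^q$-space $Z$, so $A=1+\cA_0$ satisfies Assumption~\ref{asu} with $E_0=X_0$ and $E_1=X_1$.
By Lemma~\ref{lem:splitting}, equation \eqref{eq:SPDE} is \eqref{eq:abstract} with $L=1+\cC$.
Take $\beta=\frac78$.
Since $q\ge2$, the same lemma gives $L\in\cL(X_\beta,X_0)$, and we have $H^{3/4,q}(\cF)\hookrightarrow L^{2q}(\cF)$.
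As $X_\tr\hookrightarrow X_{1/2}$, it follows that
\[
\|N(w,\tilde w)\|_{X_0}\le C\bigl(\|v\|_{L^{2q}}\|\nabla\tilde v\|_{L^{2q}}+|\ell|\,\|\nabla\tilde v\|_{L^q}\bigr)\le C\|w\|_{X_\tr}\|\tilde w\|_{X_\beta}.
\]
Proposition~\ref{prop:fixed} applies.
\end{proof}

\section{Proof of the results on transport noise}\label{sec:transport}

The first proof has the same outline as that of Goodair \cite{Go}: a strong solution has to stay in a proper closed subspace, which is detected by harmonic polynomials.
In \cite{Go}, the coefficient is solenoidal and vanishes on the boundary, and this is used to pass the constraint to the initial value.
We do not assume these properties, and use Riesz's lemma and the smallness of $b$ instead.

\begin{proof}[Proof of Theorem~\ref{thm:nonex}]
Let $\eps\le1$ and $\cW=W^{1,q}(\cF)^3\times\R^6$.
The projection $\cQ$ is bounded on $\cW$, so
\begin{equation}\label{eq:Bb}
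\|B_bw\|_{\gamma(\ell^2,\cW)}\le C\eps\|w\|_{X_1}.
\end{equation}
Since $X_{1/2}$ is closed in $\cW$, the subspace $Y=\{w\in X_1:B_b^jw\in X_{1/2}\text{ for all }j\}$ is closed in $X_1$.
For $w\in Y$, estimate \eqref{eq:Bb} holds in $\gamma(\ell^2,X_{1/2})$.

\emph{Step 1: $Y\ne X_1$.}
We assume $Y=X_1$ and show that each $c=b_j$ vanishes.
Let $U$ be a ball with $\overline U\subset\cF$, let $v\in C_c^\infty(U)^3$ be solenoidal, and put $h=(c\cdot\nabla)v$.
Then $\cQ(h,0)=(h-\nabla\pi,\zeta)\in X_{1/2}$ for some $\pi$ and $\zeta=(\ell,\omega)$.
So the field $g$ equal to $h-\nabla\pi$ in $\cF$ and to $r_\zeta$ in $\cS$ is solenoidal and lies in $W^{1,q}(\R^3)^3$.
Outside $\overline U$ we have $\curl g=2\omega\mathbf 1_\cS$, and taking the divergence gives $\omega=0$.
Thus $g$ is harmonic in $\R^3\setminus\overline U$ and constant on $\cS$.
Being analytic and $q$-integrable, it vanishes outside $\overline U$.
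After subtracting a constant, so does $\pi$.
For every harmonic polynomial $H$, it follows that
\[
0=\int_\cF(g+\nabla\pi)\cdot\nabla H=\int_\cF h\cdot\nabla H=-\int_\cF v\cdot\bigl[(\mdiv c)\nabla H+(\nabla^2H)c\bigr].
\]
As $U$ and $v$ are arbitrary, the field in square brackets is curl-free in $\cF$.

Linear $H$ show that $\mdiv c$ is constant.
Quadratic $H$ then show that $\Sigma c$ is curl-free for every trace-free symmetric matrix $\Sigma$.
For $\Sigma=\operatorname{diag}(s_1,s_2,s_3)$ and $i\ne k$, this reads $s_i\del_kc_i=s_k\del_ic_k$, where $s_i$ and $s_k$ are arbitrary.
So $\nabla c$ is diagonal in every orthonormal frame, that is, $\nabla c=\frac13(\mdiv c)\Id$.
Hence $c$ is affine, and since it is bounded, it is constant.

Now take $v=\vartheta(|x|)(-x_2,x_1,0)$, where $\vartheta\in C_c^\infty(\R)$, $\vartheta(\varrho)=0$ and $\vartheta'(\varrho)=\varrho$.
Then $(v,0)\in X_1$.
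The field $h=(c\cdot\nabla)v$ is solenoidal, with tangential trace $(c\cdot x)(-x_2,x_1,0)$.
So $\cQ(h,0)=(h,0)$, and this lies in $X_{1/2}$ only if $c=0$.

\emph{Step 2: The initial value.}
By Riesz's lemma, there is $w_0\in X_1$ with $\dist_{X_1}(w_0,Y)>\frac12\|w_0\|_{X_1}$.
We scale it so that $\|w_0\|_{X_\tr}<\eps$.
By Theorem~\ref{thm:calculus}, $y(t)=e^{-t\cA}w_0$ is continuous in $X_1$.
So for some $t_0\in(0,1]$,
\begin{equation}\label{eq:Riesz}
\dist_{X_1}(y(t),Y)>\tfrac12\|y(t)\|_{X_1}>0,\qquad t\le t_0 .
\end{equation}
Suppose that $w$ is a strong solution on $[0,\tau]$ with $\bP(\tau>0)>0$.
Stopping earlier, we may assume that $\tau\le t_0$ and $\nn w_\tau\le\eps$.
Then $\|N(w,w)\|_{X_0}\le C\eps\|w\|_{X_1}$.
By H\"older's inequality and admissibility, also $\int_0^\tau\|w\|_{X_1}^2\rd t\le C$.

\emph{Step 3: The solution stays in $Y$.}
For $\psi\in C_c^\infty(\R^3)^3$, $\delta\in(0,1)$ and $U_\delta=\{\varrho<|x|<\varrho+\delta\}$, set
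\[
\Theta_\delta(h,\zeta)=\frac1\delta\int_{U_\delta}(h-r_\zeta)\cdot\psi .
\]
This functional has norm at most $C\delta^{-1/q}$ on $X_0$.
On $X_{1/2}$, Poincar\'e's inequality in the radial direction gives $|\Theta_\delta(h,\zeta)|\le C\delta^{1-1/q}\|\nabla(h-r_\zeta)\|_{L^q(U_\delta)}$.
The drift of $w$ is bounded in $X_0$ by $C\|w\|_{X_1}$.
It\^o's formula for the real process $\Theta_\delta(w)^2$ therefore yields, for each $j$,
\[
\E\int_0^\tau\Theta_\delta(B_b^jw)^2\rd t\le C\delta^{2-2/q}+C\delta^{1-2/q}\,\E\int_0^\tau\|\nabla(v-r_\xi)\|_{L^q(U_\delta)}\|w\|_{X_1}\rd t .
\]
As $q\ge2$, the right-hand side tends to $0$ with $\delta$, by dominated convergence.
For $(h,\zeta)\in\cW$, we have $\Theta_\delta(h,\zeta)\to\int_{\del\cS}(h-r_\zeta)\cdot\psi$.
We apply Fatou's lemma and let $\psi$ run through a countable set with dense restrictions to $\del\cS$.
This shows that $B_b^jw$ satisfies the no-slip condition.
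Hence a.s.\ $w(t)\in Y$ for almost all $t<\tau$.

\emph{Step 4: The contradiction.}
Write $\|u\|_*^p=\E\int_0^\tau\|u\|_{X_1}^p\rd\mu$.
By Step~3 and Theorem~\ref{thm:calculus}, we may apply \eqref{eq:SMR} with $A=1+\cA$ to $e^{-t}(w-y)$.
With \eqref{eq:Bb}, we get $\|w-y\|_*\le C\eps\|w\|_*$, where $C$ is independent of $b$ and $\eps$.
If $C\eps\le\frac15$, then $\|w-y\|_*\le\frac14\|y\|_*$.
But Step~3 and \eqref{eq:Riesz} give $\|w-y\|_*\ge\frac12\|y\|_*>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:projection}, $X_0$ is the dual of $X_0^{q'}$.
The realizations of $1+\cA$ on these two spaces are invertible, and hence adjoint to each other by \eqref{eq:Green}.
By Theorem~\ref{thm:calculus}, the domains of their fractional powers are the complex interpolation spaces.
The adjoint of $(1+\cA)^{1/2}\colon X_{1/2}^{q'}\to X_0^{q'}$ is therefore an isomorphism $X_0\to X_{-1/2}$ extending $(1+\cA)^{1/2}$.
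It maps $X_\theta$ onto $X_{\theta-1/2}$ for $\theta\in[\frac12,1]$, and it conjugates $1+\cA$ to its extension $A\colon X_{1/2}\to X_{-1/2}$ given by \eqref{eq:Green}.
So Assumption~\ref{asu} holds with $E_0=X_{-1/2}$, and $E_\theta=X_{\theta-1/2}$ for $\theta\ge\frac12$.
By reiteration, $E_\tr=(X_0,X_1)_{s/2,p}$.

Choose $a\in(0,s)$ and $c\in(0,1)$ with $a+c>3/q$, and put $\beta=(1+c)/2$.
The inequalities of H\"older and Sobolev give $\||v||\tilde v|\|_{L^q}\le C\|v\|_{H^{a,q}}\|\tilde v\|_{H^{c,q}}$.
By \eqref{eq:weakN}, $N\colon E_\tr\times E_\beta\to E_0$ is bounded.
Finally, $E_{1/2}=X_0$ carries no tangential boundary condition, and $\|B_bw\|_{\gamma(\ell^2,X_0)}\le C\|b\|_{L^\infty(\cF;\ell^2)}\|w\|_{X_{1/2}}$.
Proposition~\ref{prop:fixed} applies with $L=\Id$.
\end{proof}

\section{Concluding remarks and further discussion}\label{sec:remarks}

The theory of critical spaces can be avoided because every admissible triple is subcritical for \eqref{eq:SPDE}.
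Indeed, admissibility gives $\frac{1+\kappa}p\le\frac12$, whereas the critical weight of \cite[Remark~3.5(a)]{BR} satisfies $\frac{1+\kappa}p=\frac32(1-\frac1q)\ge\frac34$.
We make no claim about the separate blow-up criterion \cite[Theorem~3.6(a)]{BR}, which refers to that weight.
For $q\in[2,3)$, Theorem~\ref{thm:weak} allows initial data of smoothness arbitrarily close to the critical value $\frac3q-1$, but not that value itself.

Section~\ref{sec:operator} does not use the shape of the body.
For a body other than a ball, however, the passage to a fixed domain produces further terms in \eqref{eq:system}, and these are not covered here.

\begin{thebibliography}{99}

\bibitem{AV20} A.~Agresti and M.~Veraar, \emph{Stability properties of stochastic maximal $L^p$-regularity}, J. Math. Anal. Appl. 482 (2020), 123553.

\bibitem{AV22} A.~Agresti and M.~Veraar, \emph{Nonlinear parabolic stochastic evolution equations in critical spaces}, Part~I, Nonlinearity 35 (2022), 4100--4210; Part~II, J. Evol. Equ. 22 (2022), Paper No.~56.

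\bibitem{AV25} A.~Agresti and M.~Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, arXiv:2501.18561.

\bibitem{Am} H.~Amann, \emph{On the strong solvability of the Navier-Stokes equations}, J. Math. Fluid Mech. 2 (2000), 16--98.

\bibitem{BHR} F.~Brandt, M.~Hieber and A.~Roy, \emph{Stochastically forced Navier-Stokes equations interacting with an elastic structure}, arXiv:2606.28131.

\bibitem{BR} F.~Brandt and A.~Roy, \emph{Strong well-posedness for a stochastic fluid-rigid body system via stochastic maximal regularity}, arXiv:2504.14676.

\bibitem{dBD} A.~de Bouard and A.~Debussche, \emph{A stochastic nonlinear Schr\"odinger equation with multiplicative noise}, Comm. Math. Phys. 205 (1999), 161--181.

\bibitem{EMT} S.~Ervedoza, D.~Maity and M.~Tucsnak, \emph{Large time behaviour for the motion of a solid in a viscous incompressible fluid}, Math. Ann. 385 (2023), 631--691.

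\bibitem{FS} R.~Farwig and H.~Sohr, \emph{Generalized resolvent estimates for the Stokes system in bounded and unbounded domains}, J. Math. Soc. Japan 46 (1994), 607--643.

\bibitem{Fl} F.~Flandoli, \emph{Dirichlet boundary value problem for stochastic parabolic equations: compatibility relations and regularity of solutions}, Stochastics Stochastics Rep. 29 (1990), 331--357.

\bibitem{GGH} M.~Geissert, K.~G\"otze and M.~Hieber, \emph{$L^p$-theory for strong solutions to fluid-rigid body interaction in Newtonian and generalized Newtonian fluids}, Trans. Amer. Math. Soc. 365 (2013), 1393--1439.

\bibitem{Go} D.~Goodair, \emph{Non-existence of strong solutions to the 2D stochastic Navier-Stokes equations with no-slip boundary}, arXiv:2612.31331.

\bibitem{Howe} M.~S.~Howe, \emph{On the force and moment on a body in an incompressible fluid, with application to rigid bodies and bubbles at high and low Reynolds numbers}, Quart. J. Mech. Appl. Math. 48 (1995), 401--426.

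\bibitem{Kr} N.~V.~Krylov, \emph{A $W_2^n$-theory of the Dirichlet problem for SPDEs in general smooth domains}, Probab. Theory Related Fields 98 (1994), 389--421.

\bibitem{MT} D.~Maity and M.~Tucsnak, \emph{$L^p$-$L^q$ maximal regularity for some operators associated with linearized incompressible fluid-rigid body problems}, Contemp. Math. 710 (2018), 175--201.

\bibitem{NVW} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. 40 (2012), 788--812.

\bibitem{NS} A.~Noll and J.~Saal, \emph{$H^\infty$-calculus for the Stokes operator on $L_q$-spaces}, Math. Z. 244 (2003), 651--688.

\bibitem{PS} J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{QN} L.~Quartapelle and M.~Napolitano, \emph{Force and moment in incompressible flows}, AIAA J. 21 (1983), 911--913.

\bibitem{SS} C.~G.~Simader and H.~Sohr, \emph{A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains}, in Mathematical Problems Relating to the Navier-Stokes Equation, World Scientific, 1992, 1--35.

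\bibitem{TT} T.~Takahashi and M.~Tucsnak, \emph{Global strong solutions for the two-dimensional motion of an infinite cylinder in a viscous fluid}, J. Math. Fluid Mech. 6 (2004), 53--77.

\end{thebibliography}

\end{document}
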